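# The sharp modulus of continuity for functions of normal operators with prescribed spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aleksandrov, Peller, Potapov and Sukochev proved that $\|f(N_1)-f(N_2)\|\le C\|f\|_{\omega}\,\omega_*(\|N_1-N_2\|)$ for normal operators $N_1,N_2$. We replace $\omega_*$ by an entropy functional of the spectrum, which is at most $3\omega_*$ and can be much smaller. Our estimate holds for quasicommutators, with no hypothesis on adjoints. In that form it is optimal up to an absolute constant, for every closed set, every modulus of continuity and every size of the perturbation. This settles several questions of Aleksandrov and Peller. In particular, the best constant in the operator Hölder inequality has order $(1-\alpha)^{-1}$.

## 1. Introduction

A modulus of continuity is a nonzero, continuous, nondecreasing, subadditive function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. Put
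$$\|f\|_\omega=\sup_{z\ne w}\frac{|f(z)-f(w)|}{\omega(|z-w|)},\qquad \omega_*(\delta)=\delta\int_\delta^\infty\frac{\omega(t)}{t^2}\,dt .$$
The letters $c,C$ denote positive absolute constants, and $\asymp$ means equivalence up to such constants. Normal operators may be unbounded. The norm of $f(N_1)R-Rf(N_2)$ then means the norm of its sesquilinear form on vectors of bounded spectral support.

### Previously known results

**Upper bounds.** Theorems 4.1 and 4.2 of [1], proved in [2], state that
$$\|f(N_1)-f(N_2)\|\le C\|f\|_\omega\,\omega_*(\|N_1-N_2\|). \tag{1}$$
For $\omega(t)=t^\alpha$ this is a Hölder estimate with constant $C(1-\alpha)^{-1}$. The self-adjoint case is in [3], and Nazarov and Peller [6] extended (1) to commuting tuples.

The quasicommutator version in [2] requires bounds for both $N_1R-RN_2$ and $N_1^*R-RN_2^*$. Aleksandrov and Peller [5] removed the second requirement. The price was $\omega_{**}=(\omega_*)_*$ in place of $\omega_*$, and hence $(1-\alpha)^{-2}$ in place of $(1-\alpha)^{-1}$. They asked whether these losses can be avoided.

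**Lower bounds.** Let $\Omega_f(\delta)$ be the supremum of $\|f(A)-f(B)\|$ over self-adjoint $A,B$ with $\|A-B\|\le\delta$. The sharpness of (1) is stated as an open problem in [4]. For bounded Lipschitz $f$ and $\delta\le 1$, (1) gives $\Omega_f(\delta)=O(\delta\log(2/\delta))$, while the example in [4] has the lower bound $c\,\delta\sqrt{\log(2/\delta)}$. For the Hölder constant, [5] gives the lower bound $c(1-\alpha)^{-1/2}$. I know of no later improvement of these bounds.

**Dependence on the spectrum.** For Lipschitz $f$ and self-adjoint operators, one of which has $n$ points in its spectrum, [4, §11] gives a Lipschitz estimate with constant $C(1+\log n)$. This is sharp for suitable spectra. The same section generalizes it in terms of the $\varepsilon$-entropy of the spectrum. For normal operators, logarithmic bounds of this kind can also be derived from the weak type estimate of Caspers, Sukochev and Zanin [7].

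### New results

Fix $\delta>0$. The *squares of level* $k\in\mathbb Z$ are the sets $2^k\delta\,([i,i+1)\times[j,j+1))$ with $i,j\in\mathbb Z$. For a finitely supported probability measure $\nu$ on $\mathbb C=\mathbb R^2$, put
$$H_k(\nu)=\sum_{Q\text{ of level }k}\nu(Q)\log\frac1{\nu(Q)},\qquad e_k(\nu)=H_{k-1}(\nu)-H_k(\nu)\in[0,\log4].$$
For a nonempty closed set $F\subset\mathbb C$ define
$$\omega_F(\delta)=\omega(\delta)+\sup_\nu\sum_{k\ge1}2^{-k}\omega(2^k\delta)\,e_k(\nu),$$
where $\nu$ runs over the finitely supported probability measures on $F$.

**Theorem 1.** *Let $F\subset\mathbb C$ be nonempty and closed, let $\omega$ be a modulus of continuity, and let $\delta>0$.*

*(a) Let $N_1,N_2$ be normal operators with spectra in $\{z:\operatorname{dist}(z,F)\le\delta\}$. If $\|R\|\le1$ and $\|N_1R-RN_2\|\le\delta$, then*
$$\|f(N_1)R-Rf(N_2)\|\le C\|f\|_\omega\,\omega_F(\delta).$$

*(b) The supremum of the left side, over real $f$ with $\|f\|_\omega\le1$ and finite matrices as in (a) with $\sigma(N_1)\subset F$, is at least $c\,\omega_F(\delta)$.*

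*(c) If $F$ lies on a line or a circle, then (b) holds with $R=I$. If $F\subset\mathbb R$, the matrices $N_1,N_2$ can also be taken self-adjoint.*

When $R=I$, the spectrum of $N_2$ automatically lies within distance $\|N_1-N_2\|$ of $\sigma(N_1)$. So (a) gives
$$\|f(N_1)-f(N_2)\|\le C\|f\|_\omega\,\omega_{\sigma(N_1)}(\|N_1-N_2\|). \tag{2}$$
We shall see that $\omega_F\le3\omega_*$, so (2) contains (1). It is strictly stronger. For example, if $\sigma(N_1)\subset\{0\}\cup\{\zeta^j:j\in\mathbb Z\}$ with $|\zeta|=2$, the Hölder constant drops from $C(1-\alpha)^{-1}$ to $C\log\frac2{1-\alpha}$.

The cases $F=\mathbb C$ and $F=\mathbb R$ answer the questions of [4] and [5] quoted above.

**Corollary 2.**

*(i) If $N_1,N_2$ are normal, $\|R\|\le1$ and $\|N_1R-RN_2\|\le\delta$, then $\|f(N_1)R-Rf(N_2)\|\le C\|f\|_\omega\,\omega_*(\delta)$.*

*(ii) For every $\omega$ there is a single function $f:\mathbb R\to\mathbb R$ with $\|f\|_\omega\le1$ and $\Omega_f(\delta)\ge c\,\omega_*(\delta)$ for all $\delta>0$. In particular, some bounded Lipschitz function has $\Omega_f(\delta)\asymp\delta\log(2/\delta)$ on $(0,1]$.*

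*(iii) For $0<\alpha<1$, the best constant in*
$$\|f(N_1)R-Rf(N_2)\|\le c_\alpha\|f\|_{t^\alpha}\|N_1R-RN_2\|^\alpha\|R\|^{1-\alpha}$$
*satisfies $c_\alpha\asymp(1-\alpha)^{-1}$. This remains true if one restricts to $R=I$, to self-adjoint operators, or to both.*

By (ii), the sufficient condition $\omega_*\le\mathrm{const}\cdot\omega$ in [1, Corollary 4.3] is also necessary.

Write $\mathfrak Df(z,w)=\frac{f(z)-f(w)}{z-w}$ for $z\ne w$, and $\mathfrak Df(z,z)=0$. For a kernel $K$ on a finite set $E$, let $\|K\|_{\mathfrak M(E)}=\sup_{\|T\|\le1}\|K\circ T\|$ be its Schur multiplier norm, where $\circ$ is the entrywise product. The logarithmic loss for Lipschitz functions turns out to occur on *every* finite set.

**Corollary 3.** *For every set $E\subset\mathbb C$ of $n\ge2$ points, the supremum of $\|\mathfrak Df\|_{\mathfrak M(E)}$ over $1$-Lipschitz $f$ is $\asymp\log n$.*

For a general planar set $F$, optimality is proved for quasicommutators. I do not claim that it holds with $R=I$ for every such $F$.

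The proofs use only textbook facts, but several ideas have precedents. Discretizing the spectrum and passing between commutators and differences are standard in this subject; see [4, 5]. Discarding bad pairs by means of a random dyadic grid is an idea of Nazarov, Treil and Volberg [8]. The extraction of a well separated tree is in the spirit of the ultrametric skeletons of Mendel and Naor [9].

## 2. Preliminaries

The least concave majorant of $\omega$ lies between $\omega$ and $2\omega$. So in §§2–4 we may assume that $\omega$ is concave and, after rescaling, that $\delta=1$. Put
$$\varphi_k=2^{-k}\omega(2^k),\qquad \Phi(\nu)=\sum_{k\ge1}\varphi_ke_k(\nu).$$
Then $\varphi_k/2\le\varphi_{k+1}\le\varphi_k$ and $\omega_F(1)=\varphi_0+\sup_\nu\Phi(\nu)$. For large $k$, the squares of level $k$ divide $\operatorname{supp}\nu$ according to quadrants. Hence $e_k(\nu)=0$ and $H_k(\nu)\le\log4$ for large $k$.

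**Stability.** Let $\tilde\nu$ be the image of $\nu$ under a map $z\mapsto z+s+r(z)$, where $s$ is constant and $|r|\le3$. For $k\ge0$, the level $k$ square of a point leaves boundedly many possibilities for the level $k$ square of its image, and conversely. This gives the first inequality below, and summation by parts gives the second:
$$|H_k(\nu)-H_k(\tilde\nu)|\le C,\qquad \Big|\sum_{k=1}^n\varphi_k\big(e_k(\nu)-e_k(\tilde\nu)\big)\Big|\le C\varphi_0\quad(n\ge1). \tag{3}$$

**Entropy of a split.** For $a,b\ge0$ let
$$\kappa(a,b)=(a+b)\log(a+b)-a\log a-b\log b=\int_0^a\!\!\int_0^b\frac{dt\,ds}{s+t}.$$
This function is symmetric, homogeneous of degree one, and nondecreasing in each variable. The integral shows that $\kappa(a,b)/(ab)$ is decreasing in each variable. For $0<a\le b$,
$$a\big(1+\log(b/a)\big)\le\kappa(a,b)\le(a+b)\log2\le2b. \tag{4}$$
The first inequality holds because $\kappa(a,b)-a\log(b/a)=(a+b)\log(1+a/b)\ge a$.

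For a finitely supported positive measure $\nu$ of mass $|\nu|$, put $\operatorname{Ent}\nu=\sum_z\nu(z)\log(|\nu|/\nu(z))$. Then
$$\operatorname{Ent}\nu=\operatorname{Ent}(\nu|_A)+\operatorname{Ent}(\nu|_{A^c})+\kappa(\nu(A),\nu(A^c)). \tag{5}$$

**Trace norms.** Let $\|K\|_\nu$ be the trace norm of the matrix $\big(\sqrt{\nu(z)}K(z,w)\sqrt{\nu(w)}\big)$. By duality, $\|K\|_{\mathfrak M(E)}$ is the supremum of the trace norms of $(u_zK(z,w)v_w)$ over unit vectors $u,v$. Taking $\nu=(|u|^2+|v|^2)/2$, we see that
$$\sup_\nu\|K\|_\nu\le\|K\|_{\mathfrak M(E)}\le2\sup_\nu\|K\|_\nu, \tag{6}$$
where $\nu$ runs over the probability measures on $E$.

**Separated blocks.** Let $A\subset\{|z-p|\le r\}$ and $B\subset\{|w-p|\ge2r\}$ be finite sets, with $r>0$. The expansion $(w-z)^{-1}=\sum_{j\ge0}(z-p)^j(w-p)^{-j-1}$ into rank one kernels gives
$$\Big\|1_{A\times B}\frac{u(z)v(w)}{z-w}\Big\|_\nu\le2\|u\|_{L^2(A,\nu)}\Big\|\frac{v}{w-p}\Big\|_{L^2(B,\nu)}. \tag{7}$$
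It follows that if $|\mathfrak Dg|\le M$ on $A\times B$, then
$$\|1_{A\times B}\mathfrak Dg\|_\nu\le9M\sqrt{\nu(A)\nu(B)}. \tag{8}$$
Indeed, fix $z_0\in A$ and write $g(z)-g(w)=(g(z)-g(z_0))+(g(z_0)-g(w))$. The two terms are bounded by $3M\operatorname{dist}(p,B)$ and $\frac32M|w-p|$ respectively. Apply (7) to each.

**Whitney decomposition.** Two squares *touch* if their closures meet. Let $\mathcal W_k$ be the set of ordered pairs $(S,T)$ of level $k$ squares that do not touch, but whose parents touch or coincide. The products $S\times T$, over all $k\in\mathbb Z$, partition $\{(z,w):z\ne w\}$.

For $(S,T)\in\mathcal W_k$ we have $\operatorname{dist}(S,T)\ge2^k$ and $\operatorname{diam}(S\cup T)\le6\cdot2^k$. The estimates (7) and (8) apply to $S\times T$, with $p$ the centre of $S$. Each square has at most 27 partners, so
$$\sum_{(S,T)\in\mathcal W_k}\sqrt{\nu(S)\nu(T)}\le27|\nu|. \tag{9}$$

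Call a finite set $E$ *separated* if its distinct points are at distance at least 1. For such a set only the levels with $6\cdot2^k\ge1$ occur. By (7) and (9), level $k$ contributes at most $C2^{-k}$ to the norm of the kernel $1/(z-w)$. So (6) gives
$$\big\|1_{z\ne w}/(z-w)\big\|_{\mathfrak M(E)}\le C\qquad\text{for separated }E. \tag{10}$$

## 3. The upper bound

A partition *cuts* a set if the set meets more than one part.

**Lemma 4.** *Suppose that $|g(z)-g(w)|\le M\min(|z-w|,r)$ on $\operatorname{supp}\nu$. Let $\mathcal P$ be a random partition of $\operatorname{supp}\nu$ that cuts each subset of diameter $t$ with probability at most $2t/r$. Then*
$$\mathbb E\Big\|\mathfrak Dg-\sum_{P\in\mathcal P}1_{P\times P}\mathfrak Dg\Big\|_\nu\le CM|\nu|.$$

*Proof.* Split $\mathfrak Dg$ into Whitney blocks. By (8), the block of $(S,T)\in\mathcal W_k$ has norm at most $9M\min(1,r2^{-k})\sqrt{\nu(S)\nu(T)}$.

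The map $K\mapsto K-\sum_P1_{P\times P}K$ at most doubles the trace norm. It annihilates this block unless $(S\cup T)\cap\operatorname{supp}\nu$ is cut. By (9), the expectation is therefore at most
$$CM|\nu|\sum_{k\in\mathbb Z}\min(1,r2^{-k})\min(1,12\cdot2^k/r)\le CM|\nu|.\qquad\square$$

**Lemma 5.** *If $g$ is $1$-Lipschitz on $\operatorname{supp}\nu$, then $\|\mathfrak Dg\|_\nu\le C_0(|\nu|+\operatorname{Ent}\nu)$, where $C_0$ is absolute.*

*Proof.* We use induction on the size of the support. The case of one point is trivial. By homogeneity, let $|\nu|=1$.

Suppose that some atom has mass at least $1/10$. Its row and column contribute at most 2 to the trace norm. Deleting it decreases $|\nu|+\operatorname{Ent}\nu$ by at least $1/10$. So the induction step works if $C_0\ge20$.

Otherwise, take a closed disc $D(p,r)$ of least radius among the closed discs of mass at least $1/10$. Then $r>0$. The disc $D(p,2r)$ can be covered by nine discs of radius less than $r$, so its mass is at most $9/10$. Let $A=D(p,\rho)$, with $\rho$ uniformly distributed in $[r,2r]$. Both $A$ and $A^c$ have mass at least $1/10$.

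Consider the part of $\mathfrak Dg$ on $(A\times A^c)\cup(A^c\times A)$. The entries with one variable outside $D(p,4r)$ contribute at most 18, by (8). To the remaining entries apply Lemma 4, with $M=8$ and the measure $\nu|_{D(p,4r)}$. This is allowed because a set of diameter $t$ is cut with probability at most $t/r$. Hence, for some $\rho$,
$$\|\mathfrak Dg\|_\nu\le\|\mathfrak Dg\|_{\nu|_A}+\|\mathfrak Dg\|_{\nu|_{A^c}}+C_1,$$
with $C_1$ absolute. By (5), the induction step works if $C_0\,\kappa(\frac1{10},\frac1{10})\ge C_1$. $\square$

**Proposition 6.** *If $\nu$ is a finitely supported probability measure on $\mathbb Z^2$ and $\|f\|_\omega\le1$, then $\|\mathfrak Df\|_\nu\le C(\varphi_0+\Phi(\nu))$.*

*Proof.* Write $e_i=e_i(\nu)$. We first show that if $1\le k\le\infty$ and $|g(z)-g(w)|\le M\min(|z-w|,2^k)$ on $\mathbb Z^2$, then
$$\|\mathfrak Dg\|_\nu\le CM\Big(1+\sum_{i=1}^ke_i\Big). \tag{11}$$
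Since $\operatorname{Ent}\nu=H_0(\nu)$, the case $k=\infty$ follows from Lemma 5. For finite $k$, let $\mathcal P$ be a uniformly random translate of the level $k$ grid. Apply Lemma 4 with $r=2^k$, and apply Lemma 5 on each part. This gives (11), because (5) and (3) imply
$$\sum_{P\in\mathcal P}\operatorname{Ent}(\nu|_P)\le H_0(\nu)-H_k(\nu)+C.$$

We may assume that $f$ is real. Put $f_k(z)=\inf_w\big(f(w)+\varphi_k|z-w|\big)$. By concavity, $\omega(t)\le\omega(2^k)+\varphi_kt$. Hence $f-\omega(2^k)\le f_k\le f$, and $f_k$ is $\varphi_k$-Lipschitz. The function $f$ itself is $\varphi_0$-Lipschitz on $\mathbb Z^2$.

Set $k_0=0$, and let $k_{j+1}$ be the least $k$ with $\varphi_k\le\varphi_{k_j}/2$. If there is no such $k$, set $k_{j+1}=\infty$ and stop. Put $u_0=f$, and $u_j=f_{k_j}$ for $j\ge1$, with the convention $f_\infty=0$. On $\mathbb Z^2$, the functions $g_j=u_j-u_{j+1}$ satisfy
$$|g_j(z)-g_j(w)|\le2\varphi_{k_j}\min(|z-w|,2^{k_{j+1}}),\qquad \mathfrak Df=\sum_j\mathfrak Dg_j.$$
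If the sequence is infinite, the last identity holds because $|\mathfrak Du_j|\le\varphi_{k_j}\to0$. By (11),
$$\|\mathfrak Df\|_\nu\le C\sum_j\varphi_{k_j}+C\sum_{i\ge1}e_i\sum_{j:\,k_{j+1}\ge i}\varphi_{k_j}.$$
The first sum is at most $2\varphi_0$. The least $j$ with $k_{j+1}\ge i$ satisfies $\varphi_{k_j}\le2\varphi_{i-1}\le4\varphi_i$. So the innermost sum is at most $8\varphi_i$. $\square$

**Proof of Theorem 1(a).** Let $\|f\|_\omega\le1$. Let $\pi$ send each level 0 square to its lower left corner, and put $M_i=\pi(N_i)$. Then $\|M_i-N_i\|\le\sqrt2$ and $\|f(M_i)-f(N_i)\|\le2\varphi_0$. In particular, $V=M_1R-RM_2$ has norm at most 4. It remains to estimate $f(M_1)R-Rf(M_2)$.

Let $P_z$ and $Q_w$ be the eigenprojections of $M_1$ and $M_2$. Then $P_zVQ_w=(z-w)P_zRQ_w$. Take unit vectors $\eta$ and $\xi$ of bounded spectral support for $N_1$ and $N_2$ respectively. The set $E$ of those $z$ with $P_z\eta\ne0$ or $Q_z\xi\ne0$ is finite, and
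$$\big\langle(f(M_1)R-Rf(M_2))\xi,\eta\big\rangle=\sum_{z,w\in E}\mathfrak Df(z,w)\langle VQ_w\xi,P_z\eta\rangle.$$
The nonzero vectors $Q_w\xi$ and $P_z\eta$, once normalized, form two orthonormal systems. The matrix of $V$ with respect to them has norm at most 4. So the sum is at most $4\|\mathfrak Df\|_{\mathfrak M(E)}$ in absolute value.

Every point of $E$ is within distance 3 of $F$. By (3), $\Phi(\nu)\le C\omega_F(1)$ for every probability measure $\nu$ on $E$. Now (6) and Proposition 6 finish the proof. $\square$

## 4. The lower bound

**Proposition 7.** *For every finitely supported probability measure $\nu$ there are a separated set $E\subset\operatorname{supp}\nu$ and a function $f:\mathbb C\to\mathbb R$ with $\|f\|_\omega\le1$ such that*
$$\|\mathfrak Df\|_{\mathfrak M(E)}\ge c\,\Phi(\nu)-C\varphi_0.$$

We shall thin $\nu$ to a measure on a well separated binary tree, keeping a fixed fraction of its weighted entropy. The function $f$ will have a jump of random sign at each node. The next lemma lets us recover the entropy of each node from the trace norm of $\mathfrak Df$.

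### 4.1. A test for one split

Let $\mathcal Hu(t)=\mathrm{p.v.}\int u(s)(t-s)^{-1}ds$ and $U=\mathcal H-2I$. On $L^2(\mathbb R)$ we have $\|U\|\le\pi+2$.

**Lemma 8.** *There is an absolute constant $\varepsilon_0>0$ with the following property. Let $I_-,I_+$ be adjacent intervals of lengths $a$ and $b$, where $0<a\le b$ and $I_-$ is on the left. Put*
$$h=\gamma\big(a^{-1}1_{I_-}-b^{-1}1_{I_+}\big),\qquad\gamma=\sqrt{ab/(a+b)}.$$
*If $K$ is measurable and $|K-1_{I_-\times I_+}-1_{I_+\times I_-}|\le\varepsilon_0$ on $\mathbb R^2$, then*
$$\Big|\iint K(s,t)\,h(s)\,(Uh)(t)\,ds\,dt\Big|\ge\tfrac12\kappa(a,b).$$

*Proof.* Write $\kappa=\kappa(a,b)$. The operator $\mathcal H$ is antisymmetric and $\int_{I_+}\mathcal H1_{I_-}=\kappa$. Therefore
$$\int_{I_+}Uh=\gamma(\kappa/a+2),\qquad\int_{I_-}Uh=\gamma(\kappa/b-2).$$
For $K=1_{I_-\times I_+}+1_{I_+\times I_-}$, the double integral thus equals
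$$\gamma^2\Big(\frac\kappa a-\frac\kappa b+4\Big)=\frac{(b-a)\kappa+4ab}{a+b}\ge\kappa,$$
because $\kappa\le2b$. For general $K$ the error is at most $\varepsilon_0\|h\|_1\|Uh\|_1$. It therefore suffices to show that $\|h\|_1\|Uh\|_1\le C\kappa$.

We use the standard estimate for atoms: if $u$ has mean zero, is supported in an interval $J$, and satisfies $|u|\le2/|J|$, then $\|Uu\|_1\le C$. It follows from the $L^2$ bound on the doubled interval $2J$, together with the bound $|\mathcal Hu(t)|\le C|J|\operatorname{dist}(t,J)^{-2}$ off $2J$.

Write $\chi_J=1_J/|J|$. Choose intervals $I_-=J_0\subset\dots\subset J_q=I_-\cup I_+$ with $|J_{i+1}|\le2|J_i|$ and $q\le2+\log_2(b/a)$. Then
$$h/\gamma=\sum_{i<q}(\chi_{J_i}-\chi_{J_{i+1}})+(\chi_{J_q}-\chi_{I_+})$$
is a sum of $q+1$ such atoms. Since $\|h\|_1=2\gamma$ and $\gamma^2\le a$, inequality (4) gives
$$\|h\|_1\|Uh\|_1\le Ca\big(1+\log(b/a)\big)\le C\kappa.\qquad\square$$

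### 4.2. Proof of Proposition 7

Put $L=10$, and fix an absolute integer $m>L$ with $2^{L+2-m}\le\varepsilon_0$. Take $n\ge2m$ so large that $e_k(\nu)=0$ for $k>n$.

**Step 1: choosing a grid.** Translate all the squares by a vector $s$ chosen uniformly from $\{0,\dots,2^n-1\}^2$. In the rest of this proof, "square" refers to the translated grid. Let $e_k^s$ be the entropy increments of $\nu$ for this grid. By (3),
$$\sum_{k=1}^n\varphi_ke_k^s\ge\Phi(\nu)-C\varphi_0. \tag{12}$$

For a square $Q$ of level $k$, let $Q'$ be a child of largest mass. Put $Q''=Q\setminus Q'$ and $\kappa_Q=\kappa(\nu(Q'),\nu(Q''))$. If the children have masses $a_1\ge a_2\ge a_3\ge a_4$, the contribution of $Q$ to $e_k^s$ is
$$\kappa(a_1,a_2+a_3+a_4)+\kappa(a_2,a_3+a_4)+\kappa(a_3,a_4).$$
This lies between $\kappa_Q$ and $3\kappa_Q$. Also $\kappa(a_i,a_j)\le\kappa_Q$ for $i\ne j$. Hence
$$\sum_{Q\text{ of level }k}\kappa_Q\ge\tfrac13e_k^s,\qquad\sum_{\{S,T\}\text{ siblings of level }k-1}\kappa(\nu(S),\nu(T))\le6e_k^s. \tag{13}$$

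Let $L\le k\le n$. If $\nu(Q'')>0$, choose independent random points $X',X''$ with laws $\nu(\cdot\mid Q')$ and $\nu(\cdot\mid Q'')$. Call the pair *good* if the level $k-L$ squares containing the two points do not touch. Let $\theta_Q$ be the probability that the pair is good, with $\theta_Q=0$ if $\nu(Q'')=0$. Put
$$G_k=\sum_{Q\text{ of level }k}\theta_Q\kappa_Q\in[0,\log2].$$

Since $\kappa(a,b)/(ab)$ is decreasing, all $S\subset Q'$ and $T\subset Q''$ satisfy
$$\frac{\nu(S)\nu(T)}{\nu(Q')\nu(Q'')}\,\kappa_Q\le\kappa(\nu(S),\nu(T)).$$
Consequently $\sum_Q(1-\theta_Q)\kappa_Q\le b_k$. Here $b_k$ is the sum of $\kappa(\nu(S),\nu(T))$ over the unordered pairs of touching level $k-L$ squares that lie in different squares of level $k-1$.

Condition on $s$ modulo $2^{k-L}$, which fixes the grid of level $k-L$. Two given distinct touching squares of this grid lie in different level $k-1$ squares with probability at most $2^{2-L}$. They are siblings with probability at least $1/4$. So the second inequality in (13) gives
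$$\mathbb E\,b_k\le2^{2-L}\cdot4\cdot6\;\mathbb E\,e^s_{k-L+1}\le\tfrac16\,\mathbb E\,e^s_{k-L+1}.$$
Thus $\mathbb E\,G_k\ge\frac13\mathbb E\,e_k^s-\frac16\mathbb E\,e^s_{k-L+1}$.

Multiply by $\varphi_k$ and sum over $L\le k\le n$. Using $\varphi_k\le\varphi_{k-L+1}$, the bound $e_k^s\le\log4$ for $k<L$, and (12), we find a shift $s$ such that
$$\sum_{k=L}^n\varphi_kG_k\ge\tfrac16\Phi(\nu)-C\varphi_0.$$
Fix this $s$.

For $k\ge m$ put $d_k=\omega(2^k)-\omega(2^{k-m})\ge0$. Then
$$2^{-k}d_k=\varphi_k-2^{-m}\varphi_{k-m}\ge\tfrac12\varphi_k-(\varphi_{k-m}-\varphi_k),$$
and $\sum_{k\ge m}(\varphi_{k-m}-\varphi_k)\le m\varphi_0$. Hence $\sum_{k=m}^n2^{-k}d_kG_k\ge\frac1{12}\Phi(\nu)-C\varphi_0$. So for some residue class modulo $m$, the set $\Lambda$ of its members in $[m,n]$ satisfies
$$\sum_{k\in\Lambda}2^{-k}d_kG_k\ge c\,\Phi(\nu)-C\varphi_0. \tag{14}$$

**Step 2: thinning to a tree.** We select weighted squares at random, from the top down. First select one square $Q$ of level $\max\Lambda$, with probability $\nu(Q)$, and give it weight 1.

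Suppose that a square $Q$ of level $k\in\Lambda$ has been selected with weight $W$. If $\nu(Q'')=0$, select one level $k-m$ square $S\subset Q$, with probability $\nu(S)/\nu(Q)$, and give it weight $W$. Otherwise draw $X',X''$ as in Step 1, independently of earlier choices. Let $S',S''$ be the level $k-m$ squares containing them, and put $\lambda=\nu(Q')/\nu(Q)$.

- If the pair is good, select both $S'$ and $S''$, with weights $\lambda W$ and $(1-\lambda)W$. We then say that $Q$ *branches*.
- If the pair is not good, select $S'$ with probability $\lambda$ and $S''$ otherwise. Give the selected square weight $W$.

Unselected squares have weight 0. Given the weight $W$ of $Q$, the expected weight of each level $k-m$ square $S\subset Q$ is $W\nu(S)/\nu(Q)$. By induction, the weight $W(Q)$ satisfies $\mathbb E\,W(Q)=\nu(Q)$ at every level used.

At the last level, $\min\Lambda-m$, choose a point of $\operatorname{supp}\nu$ in each selected square. These points form a set $E$, and the weights define a probability measure $\mu$ on $E$.

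If $Q$ branches and has level $k$, call $v=E\cap Q$ a *node* of level $k(v)=k$. Its *halves* are $E\cap S'$ and $E\cap S''$. Name them $v_-,v_+$ so that $\mu(v_-)\le\mu(v_+)$. The nodes form a binary tree whose leaves are the points of $E$. Any two distinct points lie in opposite halves of exactly one node.

Put $\kappa_v=\kappa(\mu(v_-),\mu(v_+))$. By homogeneity, $\kappa_v=W(Q)\kappa_Q/\nu(Q)$. A selected square $Q$ branches with conditional probability $\theta_Q$. Hence $\mathbb E\sum_{k(v)=k}\kappa_v=G_k$ for $k\in\Lambda$. By (14), we can fix an outcome for which
$$\sum_v2^{-k(v)}d_{k(v)}\kappa_v\ge c\,\Phi(\nu)-C\varphi_0. \tag{15}$$

A node $v$ of level $k$ satisfies
$$\begin{gathered}\operatorname{diam}v\le2^{k+1},\qquad\operatorname{diam}v_\pm\le2^{k-m+1},\\ \operatorname{dist}(v_-,v_+)\ge2^{k-L},\qquad\operatorname{dist}(v,E\setminus v)\ge2^{k+m-L}.\end{gathered} \tag{16}$$
The third inequality holds because the pair was good. The fourth follows from the third, since a point of $v$ and a point of $E\setminus v$ lie in opposite halves of a node of level at least $k+m$. As $k\ge m>L$, the set $E$ is separated.

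**Step 3: the function.** With independent uniform signs $\epsilon_v$, define on $E$
$$f=\sum_v\epsilon_v\,d_{k(v)}1_{v_-}.$$
Let $z,w$ lie in opposite halves of a node $v$ of level $k$. Only the nodes $u\subset v$ that contain $z$ or $w$ contribute to $f(z)-f(w)$. They form two chains. Along each chain the levels are distinct members of $\Lambda$ not exceeding $k$. The sum $\sum_{j\in\Lambda,\,j\le k}d_j$ telescopes and is at most $\omega(2^k)$. By (16), for every choice of signs,
$$|f(z)-f(w)|\le2\omega(2^k)\le2^{L+1}\omega(|z-w|). \tag{17}$$

**Step 4: the trace norm.** Order $E$ so that at each node $v_-$ precedes $v_+$. Divide $[0,1)$, in this order, into intervals of lengths $\mu(z)$, and let $Z:[0,1)\to E$ be the corresponding step function. The preimages of $v_-$ and $v_+$ are adjacent intervals. Let $h_v$ be the function that Lemma 8 associates with them. The $h_v$ are Haar functions of a nested family of intervals, so they are orthonormal.

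For a function $g$ on $E$, let $T_g$ be the operator on $L^2(\mathbb R)$ whose kernel is $\mathfrak Dg(Z(s),Z(t))$ on $[0,1)^2$ and zero elsewhere. Its trace norm is $\|\mathfrak Dg\|_\mu$. Put $\beta_v(g)=\langle T_gh_v,Uh_v\rangle$. These numbers are diagonal entries of $U^*T_g$ in an orthonormal system, so
$$\sum_v|\beta_v(g)|\le(\pi+2)\|\mathfrak Dg\|_\mu. \tag{18}$$

Fix a node $v$ of level $k$. Choose points $z_\pm\in v_\pm$ and put $\Delta=z_--z_+$, so that $|\Delta|\le2^{k+1}$. The kernel $\Delta\cdot\mathfrak D1_{v_-}$ is symmetric. It equals $\Delta/(z-w)$ if $z\in v_-$ and $w\notin v_-$, and it vanishes if both or neither of $z,w$ lie in $v_-$. For $z\in v_-$, (16) gives
$$\Big|\frac\Delta{z-w}-1\Big|\le2^{L+2-m}\quad(w\in v_+),\qquad\Big|\frac\Delta{z-w}\Big|\le2^{L+1-m}\quad(w\in E\setminus v).$$
By the choice of $m$, Lemma 8 applies and gives
$$|\beta_v(1_{v_-})|\ge\frac{\kappa_v}{2|\Delta|}\ge\tfrac14\,2^{-k}\kappa_v.$$
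Since $\beta_v$ is linear, averaging over the signs yields
$$\mathbb E|\beta_v(f)|\ge\big|\mathbb E\,\epsilon_v\beta_v(f)\big|=d_k|\beta_v(1_{v_-})|\ge\tfrac14\,2^{-k}d_k\kappa_v.$$

Sum over $v$ and use (15), (18) and (6). For some choice of signs,
$$\|\mathfrak Df\|_{\mathfrak M(E)}\ge\|\mathfrak Df\|_\mu\ge c\,\Phi(\nu)-C\varphi_0.$$
Finally, replace $f$ by $2^{-L-1}f$, and extend it to $\mathbb C$ by the formula $z\mapsto\min_{w\in E}\big(f(w)+\omega(|z-w|)\big)$. By (17), this is an extension with $\|f\|_\omega\le1$. $\square$

### 4.3. Proof of Theorem 1(b) and (c)

Let $\Sigma$ be the supremum in question. Take $z_0\in F$. The $1\times1$ example $N_1=z_0$, $N_2=z_0+1$, $R=1$, $f(z)=\omega(|z-z_0|)$ shows that $\Sigma\ge\varphi_0$. It therefore suffices to prove that $\Sigma\ge c\,\Phi(\nu)-C\varphi_0$ for each $\nu$ on $F$.

**(b)** Take $E$ and $f$ from Proposition 7. Choose a matrix $T$ with $\|T\|\le1$ and $\|\mathfrak Df\circ T\|=\|\mathfrak Df\|_{\mathfrak M(E)}$. Let $N$ be multiplication by $z$ on $\ell^2(E)$. Put $X_{zw}=T_{zw}/(z-w)$ for $z\ne w$, and $X_{zz}=0$. Then $\|X\|\le C$ by (10), and
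$$\|[N,X]\|=\|T-\operatorname{diag}T\|\le2,\qquad[f(N),X]=\mathfrak Df\circ T.$$
Take $N_1=N_2=N$, and let $R$ be a sufficiently small absolute multiple of $X$. This proves (b).

**(c)** Keep $N$ and $R$ from (b). If $F$ lies on a line, then $N^*=\lambda N+\lambda'I$ with $|\lambda|=1$. If $F$ lies on the circle $|z-p|=r$, then $N^*-\bar p=r^2(N-p)^{-1}$. In both cases
$$\|[N,R^*]\|=\|[N^*,R]\|=\|[N,R]\|\le1.$$
So one of $\operatorname{Re}R$, $\operatorname{Im}R$ is a self-adjoint contraction $Y$ such that $\|[N,Y]\|\le1$ and $V=[Y,f(N)]$ satisfies $\|V\|\ge\frac12\|[f(N),R]\|$.

Put $N_1=N$ and $N_2=e^{iY/2}Ne^{-iY/2}$. Then $\|N_1-N_2\|\le\frac12$, and
$$f(N_2)-f(N_1)=i\int_0^{1/2}e^{itY}Ve^{-itY}\,dt.$$
Since $\|e^{itY}Ve^{-itY}-V\|\le2t\|V\|$, the right side has norm at least $\frac14\|V\|$. If $F\subset\mathbb R$, both matrices are self-adjoint. $\square$

## 5. Consequences

**Proof of Corollary 2.** Splitting $\omega_*(\delta)=\int_1^\infty\omega(\delta t)t^{-2}dt$ into dyadic intervals gives
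$$\omega_*(\delta)\le\sum_{k\ge0}2^{-k}\omega(2^k\delta)\le2\omega_*(\delta).$$
Since $e_k\le\log4$, we get $\omega_F\le3\omega_*$ for every $F$. Theorem 1(a) with $F=\mathbb C$ now proves (i).

The uniform measure on $\{0,\delta,\dots,(2^n-1)\delta\}$ has $e_k=\log2$ for $1\le k\le n$. Hence $\omega_{\mathbb R}\ge(\log2)\,\omega_*$. By Theorem 1(c), for all $j\in\mathbb Z$ and $l\in\mathbb N$ there are self-adjoint matrices $A,B$ and a real function $g$ such that
$$\|g\|_\omega\le1,\qquad\|A-B\|\le2^j,\qquad\|g(A)-g(B)\|\ge\min\big(l,\,c\,\omega_*(2^j)\big).$$
The parameter $l$ covers the case $\omega_*=\infty$.

After translating and subtracting a constant, we may assume that both spectra lie in an interval $[0,r]$ and that $g(0)=0$. Replace $g(x)$ by $g(\max(0,r-|x-r|))$. This does not change $g$ on $[0,r]$ or increase its seminorm, and the new function vanishes off $[0,2r]$.

Translate these countably many examples so that the supporting intervals are disjoint, and let $f$ be half the sum of the functions. At most two summands contribute to any difference $f(x)-f(y)$, so $\|f\|_\omega\le1$. Also $\Omega_f(2^j)\ge c\,\omega_*(2^j)$ for all $j$. Both $\Omega_f$ and $\omega_*$ are nondecreasing, and $\omega_*(2\delta)\le2\omega_*(\delta)$. So the inequality extends to all $\delta>0$, with a smaller $c$.

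For $\omega(t)=\min(t,1)$ we have $\omega_*(\delta)=\delta\log(e/\delta)$ on $(0,1]$. This completes (ii).

Part (iii) follows from (i), applied to $R/\|R\|$, and from (ii), because $\omega_*(\delta)=\delta^\alpha/(1-\alpha)$ when $\omega(t)=t^\alpha$. $\square$

**Proof of Corollary 3.** The upper bound follows from (6) and Lemma 5.

For the lower bound, note that the supremum is unchanged by dilating $E$. So we may assume that the points of $E$ lie in distinct unit squares. Take $\omega(t)=t$, and let $\nu$ be uniform on $E$. Then $\Phi(\nu)\ge\log n-\log4$. Schur multiplier norms do not increase on passing to a subset, so Proposition 7 gives the lower bound $c\log n-C$. The function $f(z)=z$ gives the lower bound 1. Together these prove the claim. $\square$

**The example after (2).** Let $F=\{0\}\cup\{\zeta^j:j\in\mathbb Z\}$ with $|\zeta|=2$. For every $\delta$, a square of level $k\ge1$ contains at most $k+6$ level 0 squares that meet $F$. So $H_0(\nu)-H_k(\nu)\le\log(k+6)$ for every $\nu$ on $F$. With $q=2^{\alpha-1}$, summation by parts and Jensen's inequality give
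$$\sum_{k\ge1}q^ke_k(\nu)=(1-q)\sum_{k\ge1}q^k\big(H_0(\nu)-H_k(\nu)\big)\le\log\Big(6+\frac1{1-q}\Big).$$
For $\omega(t)=t^\alpha$ this yields $\omega_F(\delta)\le C\delta^\alpha\log\frac2{1-\alpha}$, as claimed.
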